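\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AF}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BQP}{\mathsf{BQP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
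\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title[Isomorphism of arbitrary stationary AF-algebras]{The isomorphism
problem for arbitrary stationary AF-algebras is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the AF-algebras whose Bratteli diagrams repeat a single
nonnegative integer matrix. Their isomorphism problem was known to be decidable
when the matrix is primitive and the algebras are stable, with no bound on the
running time. We prove that it is decidable for all matrices, for unital and
nonunital algebras as well as stable ones, and that it belongs to $\NP$. If the
bijection between the primitive ideal spaces is prescribed, and in particular if
the algebras are simple, it can be solved in quantum polynomial time. In general
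it is at least as hard as graph isomorphism.
\end{abstract}
\maketitle

\section*{Introduction}

Bratteli, Jorgensen, Kim and Roush \cite{BJKR01} proved that one can decide
whether two primitive matrices define isomorphic stable AF-algebras. Their
theorem has three limitations. It concerns only simple algebras, it does not keep
track of a unit, and it gives no bound on the number of steps. In this paper we
remove all three. We show in Theorem \ref{main} that isomorphism of stationary
AF-algebras is decidable, and indeed lies in $\NP$, when the incidence matrices
are arbitrary. They may be reducible, periodic or singular, and the algebras may
be stable, unital or neither. The same theorem shows that the problem is solvable
in quantum polynomial time once the primitive ideals of the two algebras have
been matched. For simple algebras it therefore lies in $\NP\cap\BQP$. No unproved
hypothesis, such as the generalized Riemann hypothesis, is used. The steps of the
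algorithm are listed in Section \ref{Alg}.

The unit matters in dynamics too. It is the dimension group \emph{with} its order
unit that classifies minimal Cantor systems up to strong orbit equivalence
\cite{GPS95}, and these groups are stationary for primitive substitutions
\cite{DHS99}. Section \ref{Ex} draws the consequences for substitutions and for
shift equivalence. It also shows that a classical polynomial-time algorithm would
solve graph isomorphism and, already for $2\times2$ matrices, a subgroup
membership problem in $(\Z/n\Z)^{\times}$.

Several neighboring problems are known to be decidable. Kim and Roush \cite{KR88}
treated shift equivalence, where the isomorphism must intertwine the two
matrices. Boyle and Steinberg \cite{BoSt} treated the matrix problems that
classify unital graph $C^*$-algebras, using \cite{GS80}. Sabitova \cite{Sab25}
computes the isomorphisms between unordered stationary groups for a class of
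matrices with irreducible characteristic polynomial, and leaves complexity aside.
We know of no earlier decision procedure for nonsimple or for unital stationary
AF-algebras, and of no earlier complexity bound in the primitive case.

From \cite{BJKR00,BJKR01} we take the $p$-adic description of the group and the
overall plan: find a rational map $J_0$ respecting certain subspaces, correct it
by an element of an algebra, and pass to number fields by dividing out the
radical. The closest work on complexity is that of Bley, Hofmann and Johnston
\cite{BHJ22}. They reduce isomorphism of lattices over an order to standard
problems of number theory, provided that the semisimple quotient of the ambient
algebra is a product of matrix algebras over fields. Our Sections \ref{pad} and
\ref{Dec} follow the same pattern, which goes back to Eichler, for groups that
are not finitely generated. The traces in Section \ref{Ord} are the invariant
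measures of \cite{BKMS10}, and the short representation of $S$-units in Lemma
\ref{short} follows Thiel \cite{Thi95}.

Three natural steps have to be avoided. We cannot pass to a power of the matrix
that removes all periods, since the exponent need not be polynomially bounded. We
cannot compute in the splitting field, whose degree may be exponential. And we
cannot clear the denominators of an isomorphism with a power of the matrix, since
that moves the unit. Sections \ref{Str}--\ref{Sub} deal with the first two points
and Section \ref{pad} with the third. The certificate obtained in Section
\ref{Dec} does not contain the isomorphism itself. It consists of local
approximations and a short expression for a reduced norm.

Integers are written in binary, and ``polynomial'' refers to the length of the
input. The class $\NP$ consists of the problems whose positive instances have
certificates that can be checked in polynomial time, and $\BQP$ of those solvable
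in polynomial time, with bounded error, by a quantum computer. We call a
computation \emph{efficient} if it takes polynomial time given oracles for
factoring integers and polynomials over finite fields. The answers of these
oracles can be guessed and checked in polynomial time. They can also be found in
quantum polynomial time \cite{Sho97}.

We use the following standard facts freely. Linear algebra over $\Z$ and over
number fields, factoring polynomials over number fields, and comparing real
algebraic numbers take polynomial time. Rings of integers and prime
decompositions can be computed efficiently; see \cite{Len92}. The radical and the
simple factors of a finite-dimensional algebra over $\Q$ or $\F_p$ can be
computed efficiently \cite{FR85,Ron90}. We write $\Z_p$ for the $p$-adic
integers. A subscript $p$ on a group or a rational vector space denotes its
tensor product with $\Z_p$.

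\section{\label{Str}Stationary diagrams and their ideals}

Let $A$ be an $N\times N$ matrix over $\Z_+=\{0,1,\dots\}$, acting on columns. Its
dimension group $G=G(A)$ is the ordered inductive limit of
$\Z^N\xrightarrow{A}\Z^N\xrightarrow{A}\cdots$. Let $\AF(A)$ be the stable
AF-algebra with this dimension group. Suppose also given $d,c\in\Z_+^N$, where $d$
is strictly positive and $(A\mid c)$ has no zero row. Put $d_0=d$ and
$d_{n+1}=Ad_n+c$. Then $\AF(A,d,c)$ is the inductive limit of the algebras
$\bigoplus_iM_{d_n(i)}(\C)$ under maps with multiplicity matrix $A$. It is unital
if $c=0$.

Let $V=A^N\Q^N$, let $\pi\colon\Q^N\to V$ be the projection along $\ker A^N$, and
let $L=\pi\Z^N$. The restriction of $A$ to $V$ is invertible and $AL\subseteq L$.
Negative powers and determinants of $A$ will refer to this restriction. Sending
$x\in\Z^N$ at level $n$ to $A^{-n}\pi x$ identifies $G$ with
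$\bigcup_nA^{-n}L$.

Consider the diagram with vertices $(i,n)$, $1\le i\le N$, $n\in\Z$, and an edge
from $(j,n)$ to $(i,n+1)$ when $A_{ij}>0$. Let $\varepsilon(i,n)\in G$ be the
image of the $i$th basis vector at level $n$. These elements generate the monoid
$G^+$, and
\begin{equation}\label{expand}
\varepsilon(j,n)=\sum_iA_{ij}\,\varepsilon(i,n+1).
\end{equation}

Let $C$ be an irreducible component of $A$ that contains a cycle. Let $h$ be its
period, and let $C_j$, $j\in\Z/h\Z$, be its cyclic classes, so that edges within
$C$ lead from $C_j$ to $C_{j+1}$. We call the $h$ sets
$\{(i,n):i\in C_{n+j}\}$ \emph{strands}. The set $P$ of all strands has at most
$N$ elements. For $\alpha\in P$, let $h_\alpha$ and $\rho_\alpha$ be the period
and the spectral radius of its component. For any set $R$ of vertices, put
$R_n=\{i:(i,n)\in R\}$.

A path between two vertices of $\alpha$ stays in $\alpha$. The block of
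$A^{h_\alpha}$ on $\alpha_n$ is primitive, so each vertex of $\alpha$ leads to all
vertices of $\alpha$ at sufficiently high levels. Let $R^\alpha\supseteq\alpha$ be
the set of vertices reachable from $\alpha$. It is periodic with period
$h_\alpha$. Write $\beta\le\alpha$ if $R^\alpha$ meets $\beta$. By periodicity we
then have $\beta\subseteq R^\alpha$, so this is a partial order.

Let $I_\alpha$ be the subgroup generated by $\varepsilon(R^\alpha)$, and let
$V_\alpha$ be its rational span. For a lower subset $Q$ of $P$, put
$I_Q=\sum_{\alpha\in Q}I_\alpha$ and $V_Q=\sum_{\alpha\in Q}V_\alpha$. The span of
the $\varepsilon(i,n)$, $i\in R^\alpha_n$, increases with $n$ and has periodic
dimension. Hence $V_\alpha=\pi\Q^{R^\alpha_0}$. Since $R^\alpha$ is found by a
search in a graph with $Nh_\alpha$ vertices, the poset $P$ and the spaces
$V_\alpha$ can be computed in polynomial time.

\begin{lemma}\label{ideals}
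\begin{enumerate}
\item For every vertex $w$, the element $\varepsilon(w)$ is a sum of elements
$\varepsilon(x)$, where $x$ lies in a strand and is reachable from $w$.
\item If $x\in\alpha$, then $\varepsilon(x)$ is an order unit of $I_\alpha$.
\item The map $Q\mapsto I_Q$ is an isomorphism from the lattice of lower subsets
of $P$ onto the lattice of order ideals of $G$. Moreover $I_Q=G\cap V_Q$ and
$V_Q\cap V_{Q'}=V_{Q\cap Q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{expand} repeatedly to the vertices outside the strands. This
terminates, because a path avoiding the strands has length less than $N$.

Suppose that a set $R$ of vertices is closed under following edges. An element of
$G$ lies in the subgroup generated by $\varepsilon(R)$ exactly when its
representatives at high levels are supported in $R$. Thus this subgroup is a pure
order ideal, and the intersection of two such subgroups is again of this form.

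By periodicity, every vertex of $R^\alpha$ is reached from $\alpha$ by a path of
bounded length. So for $x\in\alpha$ and large $n$, the representative of
$\varepsilon(x)$ at level $n$ has support exactly $R^\alpha_n$. This proves (ii).
By (i) and (ii), every order ideal is some $I_Q$. Comparing supports shows that
$I_\beta\subseteq I_Q$ only if $\beta\in Q$. This proves (iii).
\end{proof}

The $I_\alpha$ are the join-irreducible ideals, so $P$ is in natural bijection
with the primitive ideal space of $\AF(A)$ or $\AF(A,d,c)$. Let $B$ be a second
matrix, and mark the objects attached to it by primes. Every order isomorphism
$J\colon G\to G'$ \emph{induces} a bijection $\sigma\colon P\to P'$, defined by
$JI_\alpha=I'_{\sigma\alpha}$.

\begin{definition}\label{solution}
Given $u\in L$, $u'\in L'$ and a bijection $\sigma\colon P\to P'$, a
\emph{solution} is an order isomorphism $J\colon G\to G'$ that induces $\sigma$
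and satisfies $Ju=u'$.
\end{definition}

By Elliott's theorem \cite{Ell76}, the order isomorphisms between the dimension
groups of two stable AF-algebras are exactly the maps induced by
$*$-isomorphisms. The same holds for unital AF-algebras and the order isomorphisms
preserving the class of the unit. Thus $\AF(A)\cong\AF(B)$ if and only if there is
a solution for $u=0$, $u'=0$ and some $\sigma$.

The algebra obtained from $\AF(A,d,c)$ by adjoining a new unit is
$\AF(\tilde A,\tilde d,0)$, where
\begin{equation}\label{unitize}
\tilde A=\begin{pmatrix}A&c\\0&1\end{pmatrix},\qquad
\tilde d=\begin{pmatrix}d\\1\end{pmatrix}.
\end{equation}
The matrix $\tilde A$ has one additional strand $*$, and the original algebra is
the ideal belonging to the other strands. Thus $\AF(A,d,c)\cong\AF(B,d',c')$ if
and only if there is a solution for $\tilde A,\tilde B$, the classes of
$\tilde d,\tilde d'$, and some $\sigma$ with $\sigma(*)=*'$. It therefore suffices
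to study solutions. We assume from now on that $\dim V=\dim V'=r\ge1$, the other
cases being trivial.

\section{\label{Ord}Traces and equivalent isomorphism conditions}

Let $\beta\in P$, and let $v$ be a positive left Perron--Frobenius eigenvector of
its component. Let $\ell_n$ be the row vector equal to $\rho_\beta^{-n}v$ on
$\beta_n$ and to zero elsewhere. Then $\ell_{n+1}A\ge\ell_n$, with equality on
$\beta_n$. For $x\in\Z_+^N$ put
\[
\tau_\beta(A^{-n}\pi x)=\lim_{k\to\infty}\ell_{n+k}A^kx\in[0,\infty].
\]
This defines an additive map on $G^+$. It is nonzero at $\varepsilon(w)$ exactly
when $w$ leads to $\beta$, and it is finite on $I_\beta^+$. Let
\[
D(\alpha)=\{\beta\le\alpha:\tau_\beta\text{ is finite on }I_\alpha^+\}.
\]
For $\beta\in D(\alpha)$, we extend $\tau_\beta$ to a nonzero linear map
$V_\alpha\to\R$.

\begin{lemma}\label{traces}
\begin{enumerate}
\item A positive homomorphism $s\colon I_\beta\to\R$ that vanishes on $I_\gamma$
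for all $\gamma<\beta$ is a multiple of $\tau_\beta$.
\item Let $I\supseteq I_\beta$ be an order ideal and $s\colon I^+\to[0,\infty]$ an
additive map. If $s=\kappa\tau_\beta$ on $I_\beta^+$, with $\kappa>0$, then
$s\ge\kappa\tau_\beta$ on $I^+$.
\item An element $x\in I_\alpha$ is an order unit of $I_\alpha$ if and only if
$\tau_\beta(x)>0$ for all $\beta\in D(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{ideals}(i), $s$ vanishes on
$\varepsilon(R^\beta\setminus\beta)$. So the nonnegative rows
$s_n=(s(\varepsilon(i,n)))_{i\in\beta_n}$ satisfy $s_n=s_{n+kh_\beta}Z^k$ for all
$k\geq0$, where $Z$ is the primitive block of $A^{h_\beta}$ on $\beta_n$. By the
Perron--Frobenius theorem, $s_n=\kappa_n\ell_n$ on $\beta_n$. By \eqref{expand},
$\kappa_n$ does not depend on $n$.

(ii) Represent an element of $I^+$ by $x\ge0$ at level $n$, and discard the
coordinates of $A^kx$ outside $\beta_{n+k}$. The result is a smaller element,
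which lies in $I_\beta^+$, and on which $s$ equals $\kappa\ell_{n+k}A^kx$. Let
$k\to\infty$.

(iii) Necessity is clear. We claim that every positive homomorphism
$s\colon I_\alpha\to\R$ is a nonnegative combination of the $\tau_\beta$,
$\beta\in D(\alpha)$. If $s\ne0$, choose $\beta\le\alpha$ minimal with
$s|_{I_\beta}\ne0$. By (i), $s=\kappa\tau_\beta$ on $I_\beta$ with $\kappa>0$. By
(ii), $\beta\in D(\alpha)$ and $0\le s-\kappa\tau_\beta\le s$. The difference
vanishes on more of the ideals $I_\gamma$ than $s$ does, so the claim follows by
induction. Finally, in an unperforated group with order unit, an element on which
every state is strictly positive is an order unit \cite[Theorem 1.4]{EHS80}.
\end{proof}

\begin{lemma}\label{comptraces}
The sets $D(\alpha)$ can be computed in polynomial time. So can the maps
$\tau_\beta|_{V_\alpha}$ for $\beta\in D(\alpha)$, with coefficients in
$\Q(\rho_\beta)$ for a suitable scaling of $v$.

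Let $\beta\in D(\alpha)$, $Q=\{\gamma\le\alpha:\beta\not\le\gamma\}$ and
$k=(N!)^2$. Then $\rho_\beta^k$ is an algebraically simple eigenvalue of $A^k$ on
$V_\alpha/V_Q$, with left eigenvector $\tau_\beta$.
\end{lemma}

\begin{proof}
Let $\beta\le\alpha$, $h=h_\alpha h_\beta\le N^2$ and $\rho=\rho_\beta$. Divide
$R^\alpha_0$ into $\beta_0$, the set $T_1$ of the other indices $i$ for which
$(i,0)$ leads to $\beta$, and the remainder $T_2$. The matrix $A^h$ preserves
$\Q^{R^\alpha_0}$ and $\Q^{T_2}$. On the quotient, with coordinates $T_1$ and
$\beta_0$, it has the form
\[
\begin{pmatrix}Z_1&0\\Z_2&Z_3\end{pmatrix},\qquad Z_3\text{ primitive},\quad
\ell_0Z_3=\rho^h\ell_0 .
\]
On the vertices at level $0$, the values of $\tau_\beta$ are $0$ on $T_2$,
$\ell_0$ on $\beta_0$, and
\[
f=\sum_{j\ge0}\rho^{-(j+1)h}\,\ell_0Z_2Z_1^j\quad\text{on }T_1 .
\]
Write $\spr$ for the spectral radius. If $\spr Z_1<\rho^h$, then
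$f=\ell_0Z_2(\rho^h-Z_1)^{-1}$ is finite. Conversely, if $f$ is finite, then it is
strictly positive and $\rho^hf=fZ_1+\ell_0Z_2$. Let $Z$ be an irreducible diagonal
block of $Z_1$, and $f_Z$ the corresponding part of $f$. Then
$f_ZZ\le\rho^hf_Z$. The inequality is strict in some coordinate, because a path to
$\beta$ leaves the block. Hence $\spr Z<\rho^h$.

Thus $\beta\in D(\alpha)$ if and only if $\spr Z_1<\rho^h$, which gives the
algorithm. In that case $\rho^h$ is a simple, strictly dominant eigenvalue of the
displayed matrix. Now $\pi\Q^{T_2}\subseteq V_Q$ by Lemma \ref{ideals}(i), and
$\tau_\beta$ vanishes on $V_Q$. The last assertion follows, since $h$ divides $k$.
\end{proof}

Call $\sigma\colon P\to P'$ \emph{compatible} if it is an isomorphism of posets
and $\sigma D(\alpha)=D(\sigma\alpha)$ for all $\alpha$.

\begin{proposition}\label{order}
Let $J\colon V\to V'$ be a linear bijection with $JG=G'$. Then $J$ is an order
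isomorphism inducing $\sigma$ if and only if $\sigma$ is compatible,
$JV_\alpha=V'_{\sigma\alpha}$ for all $\alpha$, and $\tau'_{\sigma\beta}J$ is a
positive multiple of $\tau_\beta$ on $V_\alpha$ whenever $\beta\in D(\alpha)$.
\end{proposition}

\begin{proof}
Let $J$ be an order isomorphism inducing $\sigma$. By Lemma \ref{traces}(i),
$\tau'_{\sigma\beta}J=\kappa\tau_\beta$ on $I_\beta$ for some $\kappa>0$. Lemma
\ref{traces}(ii), applied to both $J$ and $J^{-1}$, extends this equality to
$G^+$. The conditions follow.

Conversely, the conditions imply $JI_\alpha=I'_{\sigma\alpha}$. By Lemma
\ref{traces}(iii), $J$ maps the order units of $I_\alpha$ onto those of
$I'_{\sigma\alpha}$. By Lemma \ref{ideals}, these order units generate the two
positive cones.
\end{proof}

\section{\label{Sub}Subspace structure and the stabilizer of $u$}

For a prime $p$, let $W_p\subseteq V_p$ be the subspace on which $A^n\to0$, and
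let $e_p$ be the spectral projection of $A$ onto it. By Fitting's lemma, $e_p$
preserves $L_p$, and $A$ is an automorphism of $(1-e_p)L_p$. Hence
\[
G_p=W_p+L_p,
\]
and $W_p$ is the largest $\Q_p$-subspace of $G_p$. Also
$G=\bigcap_p(V\cap G_p)$. So a linear bijection $J\colon V\to V'$ satisfies
$JG=G'$ if and only if $JG_p=G'_p$ for all $p$, and then $JW_p=W'_p$. This is the
description in \cite[Section 4]{BJKR01}, written for columns.

\begin{definition}\label{defH}
For compatible $\sigma$, let $H$ be the space of all $J\in\Hom_\Q(V,V')$ such that
\begin{enumerate}
\item $JV_\alpha\subseteq V'_{\sigma\alpha}$ for all $\alpha$;
\item $\tau'_{\sigma\beta}J$ is a real multiple of $\tau_\beta$ on $V_\alpha$,
for all $\alpha$ and all $\beta\in D(\alpha)$;
\item $JW_p\subseteq W'_p$ for all $p$.
\end{enumerate}
Let $H^-$ be the corresponding space for $(B,A,\sigma^{-1})$, and let
$E\subseteq\End V$ be the corresponding algebra for $(A,A,\mathrm{id})$.
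\end{definition}

\begin{lemma}\label{compH}
Bases of $H$, $H^-$ and $E$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) are linear equations over $\Q$ and over the real fields
$\Q(\rho_\beta,\rho'_{\sigma\beta})$, which have polynomial degree.

For (iii), take the primary decomposition $\Hom(V,V')=\bigoplus_jH_j$ under the
commuting operators $J\mapsto JA$ and $J\mapsto BJ$. The residue field $F_j$ of
$H_j$ has degree at most $r^2$. It is generated by the images $\lambda_j,\mu_j$ of
the two operators, which are algebraic integers. Over $\overline\Q$, the space
$H_j$ is the sum, over the embeddings $\iota$ of $F_j$, of the spaces of maps from
the generalized $\iota\lambda_j$-eigenspace of $A$ to the generalized
$\iota\mu_j$-eigenspace of $B$. The Galois group permutes these summands
transitively. So a nonzero rational element of $H_j$ has a nonzero component in
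each of them.

It follows that (iii) defines the sum of those $H_j$ for which every prime of
$F_j$ dividing $\lambda_j$ also divides $\mu_j$. This holds exactly when
$\mu_j^l/\lambda_j$ is an algebraic integer, where
$l=\lceil\log_2|N_{F_j/\Q}(\lambda_j)|\rceil$. That can be tested in polynomial
time.
\end{proof}

\begin{lemma}\label{split}
The algebra $E/\rad E$ is a product of matrix algebras over number fields, and
$e_p\in E_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the semisimple part of $A^k$ on $V$, where $k=(N!)^2$. (It will not
be computed.) It preserves every $V_Q$. Choose a $\Phi$-invariant complement
$V^\alpha$ of $\sum_{\gamma<\alpha}V_\gamma$ in $V_\alpha$. Lemma
\ref{ideals}(iii) and induction on $|Q|$ give
$V_Q=\bigoplus_{\alpha\in Q}V^\alpha$.

Decompose each $V^\alpha$ into irreducible $\Q[\Phi]$-modules. Each of these is a
line over a number field, and the product $T$ of these fields acts on $V$, which
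is free of rank one over $T$. The algebra $T$ is commutative, contains $\Phi$, and
preserves every $V_Q$. It therefore preserves every $W_p$. By Lemma
\ref{comptraces} it also preserves the line spanned by $\tau_\beta|_{V_\alpha}$.
Thus $T\subseteq E$. In particular $e_p\in\Q_p[\Phi]\subseteq E_p$.

Let $M_n(\mathcal D)$ be a simple factor of $E/\rad E$, with $\mathcal D$ a
division algebra. Since $V$ is faithful, $\mathcal D^n$ is a composition factor of
$V$. The simple constituents of $\mathcal D^n\otimes\C$ occur with multiplicity
equal to the index of $\mathcal D$. But $V\otimes\C$ is a sum of distinct
characters of $T$, so it has no repeated composition factor. Hence $\mathcal D$ is
a field.
\end{proof}

We now bring in $u$. Put
\[
\fa=\{x\in E:xu=0\},\qquad
\Gamma=\{g\in E^\times:gu=u\}=(1+\fa)\cap E^\times .
\]
Then $\fa$ is a left ideal of $E$. Regard it as an algebra, possibly without
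identity. Let $\fr$ be its radical, and let $x\mapsto\bar x$ be the map onto
$\fs=\fa/\fr$.

\begin{lemma}\label{splita}
We have $\fs\cong\prod_iM_{n_i}(K_i)$ for number fields $K_i$. The product may be
empty.
\end{lemma}

\begin{proof}
The image of $\fa$ in $\bar E=E/\rad E$ is a left ideal $\bar Ef$, with $f$
idempotent. In the algebra $\bar Ef$, the subspace $(1-f)\bar Ef$ is an ideal of
square zero, with quotient $f\bar Ef$. Hence $\fs\cong f\bar Ef$, and Lemma
\ref{split} applies.
\end{proof}

Let $K=\prod_iK_i$ be the center of $\fs$, and $\cO$ its ring of integers. For
$x\in\fa$ put
\[
\nu(1+x)=\Nrd(1+\bar x)\in K .
\]
Here the reduced norm $\Nrd$ is the determinant in each factor. It can be computed
in polynomial time without finding matrix units, because the characteristic
polynomial of left multiplication on the $i$th factor, over $K_i$, is the $n_i$th
power of the reduced one. Since $\fr$ is nilpotent, $1+x$ is invertible if and
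only if $1+\bar x$ is. So $\nu\colon\Gamma\to K^\times$ is a surjective
homomorphism. The same definitions apply over $\Q_p$, and give
$\nu\colon\Gamma_p\to K_p^\times$, where $\Gamma_p=(1+\fa_p)\cap E_p^\times$.

Call $J_0\in H$ \emph{admissible} if it is invertible, $J_0^{-1}\in H^-$, and
$J_0u=u'$. Suppose that a solution $J$ exists. By Proposition \ref{order}, $J$ is
admissible. Every invertible $J_0\in H$ with $J_0u=u'$ is then admissible too,
because $J^{-1}J_0\in E^\times$. The determinant is a nonzero polynomial of degree
at most $r$ on the affine space $\{J_0\in H:J_0u=u'\}$. Hence, in a
parametrization of this space of polynomial size, a random point with coordinates
in $\{1,\dots,100r\}$ is admissible with probability at least $0.99$.

Fix an admissible $J_0$. Every solution has the form $J_0g$ with $g\in\Gamma$. For
$\beta\in D(\alpha)$ and $x\in E$, define real numbers by the following identities
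on $V_\alpha$:
\[
\tau'_{\sigma\beta}J_0=\kappa_{\alpha\beta}\tau_\beta,\qquad
\tau_\beta x=\chi_{\alpha\beta}(x)\tau_\beta .
\]
Then $\kappa_{\alpha\beta}\ne0$, and $\chi_{\alpha\beta}\colon E\to\R$ is an
algebra homomorphism. Its restriction to $\fa$ is either zero or a real embedding
of a factor of $\fs$ with $n_i=1$. Therefore
\begin{equation}\label{sign}
\chi_{\alpha\beta}(g)=\psi_{\alpha\beta}(\nu(g))\qquad(g\in\Gamma),
\end{equation}
where $\psi_{\alpha\beta}\colon K^\times\to\R^\times$ is either trivial or a real
embedding of some $K_i$. These maps can be computed in polynomial time.

\section{\label{pad}$p$-adic characterization of $J$}

Let $\Lambda=\fa\cap\End L$, and let $\bar\Lambda$ be its image in $\fs$. Let
$\Delta\geq1$ be the absolute value of the discriminant of $\bar\Lambda$ for the
regular trace form of $\fs$. (If $\fs=0$, put $\Delta=1$.) Choose a maximal order
$\fM$ of $\fs$ containing the order $\Z1+\bar\Lambda$. It lies in the dual lattice
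of $\bar\Lambda$, so
\begin{equation}\label{cond}
\Delta\fM\subseteq\bar\Lambda\subseteq\fM .
\end{equation}
We shall not need to compute $\fM$. By Lemma \ref{splita}, $\fM_p$ is a product of
full matrix rings over the completions $\cO_\fp$, $\fp\mid p$. Choose an integer
$\delta\ge1$ of polynomial size with $\delta J_0L\subseteq L'$ and
$\delta J_0^{-1}L'\subseteq L$, and put
\[
m=\delta\Delta\,|\det A\det B| .
\]
Define
\begin{align*}
Y_p&=\{y\in1+\fa_p:J_0y\text{ maps }G_p/W_p\text{ onto }G'_p/W'_p\},\\
X_p&=\{g\in\Gamma_p:J_0gG_p=G'_p\}=Y_p\cap\Gamma_p,\\
U_p&=\{g\in\Gamma_p:gG_p=G_p\}.
\end{align*}
The set $X_p$ is empty or a left coset of $U_p$. The group $U_p$ is open, since it
contains $U_p^0=(1+\Lambda_p)\cap\GL(L_p)$. In general it is not compact, and we
first separate off its noncompact part.

Since $e_p\in E_p$ and $\fa_p$ is a left ideal, we have
$\fa_p=e_p\fa_p\oplus(1-e_p)\fa_p$. All elements of $E_p$ preserve $W_p$. So
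$e_p\fa_p$ is a two-sided ideal of $\fa_p$, and it is annihilated on the left by
$(1-e_p)\fa_p$. Its image in $\fs_p$ is the product of some of the simple factors,
which are indexed by the primes $\fp\mid p$ of $K$. We call the primes that occur
\emph{free}, and the others \emph{bound}. The image of $(1-e_p)\fa_p$ lies in the
bound factors. Thus left multiplication by $e_p$ induces the projection of $\fs_p$
onto its free factors.

For $y\in1+\fa_p$, put
\[
y^\flat=e_p+(1-e_p)y=1+(1-e_p)(y-1)\in1+\fa_p .
\]
Then $\nu(y^\flat)$ and $\nu(y)$ have the same components at the bound primes.

\begin{lemma}\label{flat}
If $y\in Y_p$, then $y^\flat\in X_p$, and both $y^\flat$ and its inverse lie in
$1+\delta^{-1}\Lambda_p$. If $g\in U_p$, then $g^\flat\in U_p^0$.
\end{lemma}

\begin{proof}
The map $y^\flat$ is the identity on $W_p$. It preserves $(1-e_p)V_p$ and acts
there as $y$ acts on $V_p/W_p$. Hence $y^\flat\in X_p$. It carries the lattice
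$L^0=(1-e_p)L_p$ onto $(1-e_p)J_0^{-1}L'_p$, which lies between $\delta L^0$ and
$\delta^{-1}L^0$. So $y^\flat$ and its inverse map $L_p$ into $\delta^{-1}L_p$,
and they both fix $u$. The last assertion is the same argument with $J_0=1$ and
$\delta=1$.
\end{proof}

Put
\[
\cO_\fp^\Delta=\cO_\fp^\times\cap(1+\Delta\cO_\fp),\qquad
\Omega_p=\prod_{\fp\mid p,\ \fp\text{ bound}}K_\fp^\times/\cO_\fp^\Delta .
\]
If $t\in K_p$ has nonzero bound components, let $[t]_p$ be its class in
$\Omega_p$.

\begin{proposition}\label{local}
If $p\nmid m$, then $X_p=U_p^0$ and $\nu(X_p)=\cO_p^\times$. If $p\mid m$, the
following hold.
\begin{enumerate}
\item An element $t\in K_p^\times$ lies in $\nu(X_p)$ if and only if
$[t]_p\in[\nu(Y_p)]_p$.
\item The set $[\nu(Y_p)]_p$ is empty or a coset of $[\nu(U_p^0)]_p$.
\item Every class in $[\nu(Y_p)]_p$ is $[\nu(y)]_p$ for a rational matrix
$y\in X_p\cap(1+\delta^{-1}\Lambda)$ of polynomial size.
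\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in\prod_{\fp\mid p}\cO_\fp^\Delta$, and let
$z=\operatorname{diag}(t,1,\dots,1)\in\fM_p$. By \eqref{cond}, $z-1$ and
$z^{-1}-1$ lift to elements $x,x'\in\Lambda_p$. The product $(1+x)(1+x')$ is
unipotent, so $1+x\in U_p^0$. Thus
\begin{equation}\label{norms}
\prod_{\fp\mid p}\cO_\fp^\Delta\subseteq\nu(U_p^0)\subseteq\cO_p^\times .
\end{equation}
If $p\nmid m$, then $W_p=0$, $W'_p=0$ and $J_0L_p=L'_p$, and the two ends of
\eqref{norms} agree. This proves the first assertion.

An invertible element of $1+e_p\fa_p$ acts trivially on $V_p/W_p$, so it lies in
$U_p$. Hence $\nu(U_p)$ contains $K_\fp^\times$ for each free $\fp$. Together with
\eqref{norms} and Lemma \ref{flat}, this proves (i). Lemma \ref{flat} also gives
$[\nu(Y_p)]_p=[\nu(X_p)]_p$ and $[\nu(U_p)]_p=[\nu(U_p^0)]_p$, which proves (ii).

For (iii), let $y\in Y_p$ and write $y^\flat=1+x$. Replace the coordinates of $x$
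in a basis of $\delta^{-1}\Lambda$ by integers in $[0,p\delta^2\Delta)$ that are
congruent to them modulo $p\delta^2\Delta\Z_p$. This gives
$x'\in\delta^{-1}\Lambda$ with $x'-x\in p\delta\Delta\Lambda_p$. By Lemma
\ref{flat}, $1+x'\in y^\flat(1+p\Delta\Lambda_p)$. The group
$1+p\Delta\Lambda_p$ lies in $U_p^0$ and has trivial image in $\Omega_p$.
\end{proof}

\begin{lemma}\label{complocal}
For $p\mid m$, the following can be done efficiently, the last one with
randomness:
\begin{enumerate}
\item test whether a given rational $y\in1+\fa$ lies in $Y_p$;
\item list the bound primes above $p$;
\item decide whether $Y_p\ne\emptyset$, and if so find a rational element of it;
\item find generators of $[\nu(U_p^0)]_p$, with exponentially small probability of
error.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L_p$ we have $1-e_p\equiv A^q\pmod{p^k}$ for $q=rk\,|\GL_r(\Z/p^k\Z)|$. So
repeated squaring gives $e_p$, and likewise $e'_p$, to any polynomial number of
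$p$-adic digits.

(i) We check that $(1-e'_p)J_0y$ maps $L_p$ into $L'_p$, and that its rank modulo
$p$ equals that of $1-e'_p$.

(ii) By \eqref{cond}, we can find $z\in\Lambda$ with $\bar z=\Delta1$. Since
$\Lambda$ is a direct summand of $\End L$, we can then find $z'\in\Lambda$ with
$z'\equiv e_pz\pmod{p\Delta\Lambda_p}$. Modulo $p\fM_p$, the element
$\bar z'/\Delta$ is the identity in the free factors and zero in the bound ones.
So $\fp$ is free exactly when $\Nrd(\bar z'/\Delta)$ is a unit at $\fp$.

(iii) Let $\Theta=\F_p\oplus\bigl((G_p/W_p)\otimes\F_p\bigr)$, and define
$\Theta'$ likewise. The lattice
\[
M=\{(a,x)\in\Z\times\delta^{-1}\Lambda:(1-e'_p)J_0(a+x)L_p\subseteq L'_p\}
\]
is defined by linear congruences modulo the $p$-part of $\delta^2$, so we can
compute it. Each $(a,x)\in M$ induces a map $a\oplus J_0(a+x)$ from $\Theta$ to
$\Theta'$. Let $\mathcal M$ be the $\F_p$-space of these maps. It is a right
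module over the algebra $\mathcal R\subseteq\End\Theta$ of the maps
$a\oplus(a+x)$ with $(a,x)\in\Z\times\Lambda$. If the image of $(a,x)$ in
$\mathcal M$ is invertible, then $p\nmid a$ and $1+x/a\in Y_p$.

Conversely, suppose $Y_p\ne\emptyset$, and take $y$ as in Proposition
\ref{local}(iii). The image $\eta$ of $(1,y-1)$ in $\mathcal M$ is invertible. For
any $(a,x)\in M$, write $y^{-1}(a+x)=a+x_1$ with $x_1\in\fa_p$. Then
$x_1G_p\subseteq G_p$. So $(1-e_p)x_1$ lies in $\Lambda_p$, and it acts on
$G_p/W_p$ as $x_1$ does. Hence $\mathcal M=\eta\mathcal R\cong\mathcal R$, and
every generator of $\mathcal M$ is invertible.

Isomorphism of modules over an algebra over a finite field can be tested, and an
isomorphism constructed, in polynomial time \cite{CIK97}. We apply this to
$\mathcal R$ and $\mathcal M$, and test the image of $1$ for invertibility.

(iv) For $x\in\Lambda_p$, we have $1+x\in U_p^0$ exactly when $1+x$ becomes
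invertible in each simple factor of the semisimple quotient of
$\Lambda/p\Lambda$. More than a quarter of the elements of a finite simple algebra
are invertible. So we can sample each factor separately and lift at random. This
samples the finite group $U_p^0/(1+p\Delta\Lambda_p)$ uniformly. The logarithm of
its order is polynomial, so polynomially many samples generate it, with
exponentially small probability of failure.
\end{proof}

\section{\label{Dec}Complexity of the isomorphism problem}

Let $S$ be the set of primes of $K$ dividing $m$, and let $\cO_S^\times$ be the
group of $S$-units. Put
\[
\Omega=\prod_{p\mid m}\Omega_p\times\prod_{\alpha\in P,\ \beta\in D(\alpha)}\{\pm1\}.
\]
For $t\in\cO_S^\times$ and $y=(y_p)\in\prod_{p\mid m}Y_p$, define elements of
$\Omega$ by
\[
\theta(t)=\bigl(([t]_p),(\operatorname{sign}\psi_{\alpha\beta}(t))\bigr),\qquad
\omega(y)=\bigl(([\nu(y_p)]_p),(\operatorname{sign}\kappa_{\alpha\beta})\bigr).
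\]
A choice of uniformizers identifies $\Omega$ with $\Z^b\times\Omega^0$. Here $b$
is the number of bound primes in $S$, and $\Omega^0$ is an explicit finite abelian
group with $\log|\Omega^0|$ polynomial.

\begin{proposition}\label{criterion}
Let $\sigma$ be compatible and $J_0$ admissible. A solution exists if and only if
$\theta(t)=\omega(y)$ for some $t\in\cO_S^\times$ and some
$y\in\prod_{p\mid m}Y_p$.
\end{proposition}

\begin{proof}
By Proposition \ref{order} and \eqref{sign}, the solutions are the maps $J_0g$,
$g\in\Gamma$, such that
\begin{equation}\label{allp}
g\in X_p\text{ for all }p,\qquad
\kappa_{\alpha\beta}\,\psi_{\alpha\beta}(\nu(g))>0\text{ whenever }
\beta\in D(\alpha).
\end{equation}
Given such a $g$, take $y_p=g$ and $t=\nu(g)$. This is an $S$-unit by Proposition
\ref{local}.

Conversely, suppose $\theta(t)=\omega(y)$. By Proposition \ref{local},
$t\in\nu(X_p)$ for every prime $p$. Choose $g_1\in\Gamma$ with $\nu(g_1)=t$. Let
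$\Gamma^1$ be the kernel of $\nu$, regarded as an algebraic group over $\Q$. The
sets $g_1^{-1}X_p\cap\Gamma^1(\Q_p)$ are open and nonempty, and for almost all $p$
they equal $U_p^0\cap\Gamma^1(\Q_p)$. Their product is therefore a nonempty open
set of finite adelic points of $\Gamma^1$.

By the Wedderburn--Malcev theorem and Lemma \ref{splita},
\[
\Gamma^1\cong(1+\fr)\rtimes\prod_i\operatorname{Res}_{K_i/\Q}\SL_{n_i}.
\]
As a variety, this is the product of an affine space and the groups on the right.
For each of these factors the rational points are dense in the finite adelic
points, by the strong approximation theorem \cite[Chapter 7]{PR94}. So our open
set contains a rational point $g_2$. Then $g=g_1g_2$ lies in every $X_p$ and
$\nu(g)=t$. Hence $g$ satisfies \eqref{allp}.
\end{proof}

We have no polynomial bound for $t$ written in an integral basis. Instead we write
it as a \emph{power product} $\prod_j\gamma_j^{a_j}$, that is, as a list of
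elements $\gamma_j\in K^\times$ and binary exponents $a_j$. By factoring the ideals
$(\gamma_j)$, we can test efficiently whether a power product is an $S$-unit. We
can also compute its image under $\theta$ efficiently, by finding the valuations,
unit parts and signs of each $\gamma_j$ and using repeated squaring in $\Omega^0$.

\begin{lemma}\label{short}
Let $F$ be a number field, given with an integral basis, and let $S$ be a finite
set of its primes. The group of $S$-units has a generating set of power products
whose total size is polynomial in the size of $(F,S)$.
\end{lemma}

\begin{proof}
Let $n=[F:\Q]$ and $C=|\operatorname{disc}F|^{1/2}\prod_{\fp\in S}N\fp$. Let
$\bar S$ consist of $S$ and the infinite places, and fix an infinite place $v_0$.
Put $\Log x=(\log|x|_v)_v$, where $v$ runs over all places, normalized so that the
product formula holds. We use the $\ell^1$-norm. An element $x$ with $\|\Log x\|$
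polynomial has polynomial size, since this quantity bounds both its conjugates and
its denominator.

Let $z$ be a real vector supported on $\bar S$, with sum zero. Minkowski's theorem
gives $b(z)\in F^\times$ with
\[
|b(z)|_v\le e^{z_v}\quad(v\ne v_0),\qquad|b(z)|_{v_0}\le Ce^{z_{v_0}}.
\]
(The factors $N\fp$ in $C$ compensate for rounding $e^{z_\fp}$ down to the value
group.) By the product formula, $\|\Log b(z)-z\|\le2\log C$. Moreover, the part of
the ideal $(b(z))$ prime to $S$ is integral, of norm at most $C$. There are at
most $C^{n+1}$ such ideals, since each is generated by its norm and one further
element.

Given $v\in\bar S\setminus\{v_0\}$, let $z$ be supported on $\{v,v_0\}$, with
$z_v=1+4\log C=-z_{v_0}$. Two of the elements $b(jz)$, $0\le j\le C^{n+1}$,
generate the same ideal outside $S$. Their quotient is an $S$-unit whose logarithm
is within $4\log C$ of $jz$, for some integer $j$ with $1\le j\le C^{n+1}$. As $v$
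varies, these logarithms are linearly independent: their coordinates other than
$v_0$ form a strictly diagonally dominant matrix. The logarithms of all $S$-units
form a lattice of rank $|\bar S|-1$. This lattice therefore has a basis of vectors
of norm at most $2^k$, with $k$ polynomial.

Let $\Log x$ be one of these basis vectors. Put $b_0=x$ and
$b_j=b(2^{-j}\Log x)$ for $1\le j\le k$. Then
\[
x=b_k^{2^k}\prod_{j=0}^{k-1}\bigl(b_j/b_{j+1}^2\bigr)^{2^j},
\]
and the logarithms of $b_k$ and of each $b_j/b_{j+1}^2$ have norm at most
$1+6\log C$. Finally, adjoin a generator of the roots of unity.
\end{proof}

We can now prove the main theorem. In its statement, primitive ideals are
specified by strands, as in Section \ref{Str}.

\begin{theorem}\label{main}
Let $A$ and $B$ be arbitrary square matrices over $\Z_+$.
\begin{enumerate}
\item The problems of deciding whether $\AF(A)\cong\AF(B)$, and whether
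$\AF(A,d,c)\cong\AF(B,d',c')$, are in $\NP$. In particular they are decidable, in
polynomial space and in time $2^{n^{O(1)}}$ for inputs of length $n$.
\item In either case, the problem of deciding whether there is an isomorphism
inducing a prescribed bijection of primitive ideal spaces is in $\NP\cap\BQP$.
Hence the isomorphism problem is in $\NP\cap\BQP$ for simple algebras, and more
generally for algebras with a bounded number of primitive ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section \ref{Str}, and since $\sigma$ can be guessed, it suffices to show that
the existence of a solution for given $(A,B,u,u',\sigma)$ is in $\NP$ and in
$\BQP$.

\emph{Membership in $\NP$.} A certificate consists of a matrix $J_0$, rational
matrices $y_p$ for $p\mid m$, a power product $t$, and the answers to all
factoring queries. The verifier checks that $\sigma$ is compatible and $J_0$
admissible, that $y_p\in Y_p$, that $t\in\cO_S^\times$, and that
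$\theta(t)=\omega(y)$. This takes polynomial time, by Lemmas \ref{comptraces},
\ref{compH} and \ref{complocal} and the remarks on power products. If the checks
succeed, a solution exists by Proposition \ref{criterion}.

Conversely, suppose a solution exists. We saw in Section \ref{Sub} that there is
an admissible $J_0$ of polynomial size. Take $t$ and $y$ as in Proposition
\ref{criterion}. By Proposition \ref{local}(iii), we may give the $y_p$ polynomial
size without changing $\omega(y)$. Let $t_1,\dots,t_s$ be the generators of
$\cO_S^\times$ obtained by applying Lemma \ref{short} to each $K_i$. The equation
\[
\theta(t_1)^{a_1}\cdots\theta(t_s)^{a_s}=\omega(y)
\]
is solvable in $a\in\Z^s$. Its component in $\Z^b$ is a linear system of
polynomial size. The integer solutions of that system are the vectors
$a^0+\sum_jx_ja^j$, $x_j\in\Z$, for certain $a^0,a^1,\dots$ of polynomial size. The
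component in $\Omega^0$ depends only on the $x_j$ modulo $|\Omega^0|$. Hence there
is a solution $a$ of polynomial size, and $\prod_it_i^{a_i}$ is the required power
product.

\emph{Membership in $\BQP$.} Check that $\sigma$ is compatible, and choose $J_0$
at random as in Section \ref{Sub}. Reject if it is not admissible. By Lemma
\ref{complocal}, we either find that some $Y_p$ is empty, and reject, or find
rational elements $y_p\in Y_p$ and generators of the groups $[\nu(U_p^0)]_p$. By
Propositions \ref{local}(ii) and \ref{criterion}, a solution exists if and only if
\begin{equation}\label{member}
\omega(y)\in\theta(\cO_S^\times)\prod_{p\mid m}[\nu(U_p^0)]_p .
\end{equation}

The algorithm of Biasse and Song \cite[Theorem 1]{BiSo} computes generators of the
$S$-unit group of a number field, as power products, in quantum time polynomial in
the degree, the logarithm of the discriminant, $|S|$ and
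$\max_{\fp\in S}\log N\fp$. So we obtain generators for the right side of
\eqref{member}. The lattice of relations among given elements of an explicit
finite abelian group can be computed in quantum polynomial time
\cite{Sho97,Kit95}. Applied in $\Omega^0$, this turns \eqref{member} into a linear
system over $\Z$, which we solve.
\end{proof}

\section{\label{Alg}The algorithm step by step}

We collect the steps in the order in which they are performed.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\renewcommand{\labelenumi}{\theenumi.}
\item For stable algebras put $u=0$ and $u'=0$. Otherwise pass to the data
\eqref{unitize}. Compute $V$, $L$, the strands and the traces for both matrices
(Section \ref{Str} and Lemma \ref{comptraces}).
\item Choose a compatible $\sigma$, with $\sigma(*)=*'$ in the second case.
\item Compute $H$, $H^-$ and $E$ (Lemma \ref{compH}), and choose an admissible
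$J_0$.
\item Compute $\fa$, $\fs$, $K$, the integers $\Delta$ and $m$, and the sign data
$\kappa_{\alpha\beta}$, $\psi_{\alpha\beta}$.
\item For each $p\mid m$, find the bound primes, an element $y_p\in Y_p$, and
generators of $[\nu(U_p^0)]_p$ (Lemma \ref{complocal}).
\item Compute the $S$-units of $K$ and test \eqref{member}.
\end{enumerate}
The algebras are isomorphic exactly when all steps succeed for some $\sigma$. On a
quantum computer, step II is the only one that requires an exhaustive search. On a
classical computer every step terminates, since rings of integers and $S$-unit
groups are computable \cite{Len92} and the random choices can be replaced by
finite searches.

\section{\label{Ex}Lower bounds and applications}

\begin{proposition}\label{GI}
Graph isomorphism reduces in polynomial time to each of the two problems in
Theorem \textup{\ref{main}(i)}, even for triangular matrices with entries $0$ and
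$1$.
\end{proposition}

\begin{proof}
Given a finite simple graph, let $A$ be indexed by its vertices and edges. Put $1$
on the diagonal, and in position $(x,e)$ when $x$ is an endpoint of the edge $e$.
Let all other entries be $0$, and take $d=(1,\dots,1)$ and $c=0$. Isomorphic
graphs give isomorphic algebras. Conversely, the algebra determines $P$, which is
the incidence poset of the graph.
\end{proof}

The next example shows that the unit carries information of its own, and that a
membership problem like \eqref{member} cannot be avoided even for simple algebras.

\begin{example}\label{dlog}
Let $\mu$ be a positive even integer, let $n>1$ be prime to $\mu$, and let
$\lambda>\mu$ be a power of $2$. Put
\[
A=\frac12\begin{pmatrix}\lambda+\mu&\lambda-\mu\\\lambda-\mu&\lambda+\mu\end{pmatrix},
\qquad w=\begin{pmatrix}1\\1\end{pmatrix},\qquad
w'=\begin{pmatrix}1\\-1\end{pmatrix}.
\]
Then $G=\Z[1/2]w\oplus\Z[1/\mu]w'$, and a nonzero element is positive when its
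$w$-coordinate is strictly positive. The order automorphisms are the maps
\[
w\mapsto2^kw+bw',\qquad w'\mapsto\xi w',
\]
where $k\in\Z$, $b\in\Z[1/\mu]$ and $\xi\in\Z[1/\mu]^\times$. For $0<a<n$, such a
map sends $nw+w'$ to $nw+aw'$ exactly when $k=0$ and $a=nb+\xi$. Hence
\[
\AF(A,nw+w',0)\cong\AF(A,nw+aw',0)
\]
if and only if $a$ lies in the subgroup of $(\Z/n\Z)^\times$ generated by $-1$ and
the primes dividing $\mu$. All these algebras have the same stabilization.
\end{example}

\begin{corollary}
Shift equivalence of primitive matrices is in $\NP\cap\BQP$.
\end{corollary}

\begin{proof}
By Krieger's theorem \cite{Kri80}, $A$ and $B$ are shift equivalent if and only if
there is an order isomorphism $J\colon G\to G'$ with $JA=BJ$. Add this linear
equation to Definition \ref{defH}. Then $E$ is the commutant of $A$ on $V$. Its
completion $E_p$ contains $e_p$, and $E/\rad E$ is a product of matrix algebras
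over the fields generated by the individual eigenvalues. So Lemma \ref{split}
holds, and the rest of the proof is unchanged.
\end{proof}

\begin{corollary}\label{subst}
Strong orbit equivalence and orbit equivalence are decidable for the subshifts of
primitive aperiodic substitutions.
\end{corollary}

\begin{proof}
The dimension group with unit of such a subshift is $(G(A),u)$, where $A$ is
primitive, and $A$ and $u$ can be computed from the substitution \cite{DHS99}. By
\cite[Theorems 2.1 and 2.2]{GPS95}, this group with unit is a complete invariant
for strong orbit equivalence, and its quotient by the infinitesimals is a complete
invariant for orbit equivalence. Theorem \ref{main} gives the first assertion.

For the second, let $\tau$ be the trace of the unique strand. Replace $V$ by
$V/\ker\tau$, and $L$ and $u$ by their images. The quotient group is ordered by
$\tau$, so Proposition \ref{order} holds for it, and $\tau$ still belongs to a
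simple eigenvalue of $A$. Sections \ref{Sub}--\ref{Dec} use nothing else about the
order.
\end{proof}

In \cite[Section 10.6]{DL}, the first assertion of Corollary \ref{subst} is
deduced from \cite{BJKR01}, and the second is posed as a question. Theorem
\ref{main} supplies the control of the order unit that this deduction needs.

\section{Concluding remarks}

Theorem \ref{main} settles decidability with no condition on the incidence
matrices, but it does not determine the exact complexity. By Proposition \ref{GI}
and Example \ref{dlog}, a classical polynomial-time algorithm would solve two
problems for which no such algorithm is known. For simple algebras, the problem is
not $\NP$-hard unless $\NP\subseteq\BQP$. We have not been able to decide whether
the unrestricted problem lies in $\mathsf{coAM}$, as graph isomorphism does.

\end{document}
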